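\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sW}{\mathsf W}
\newcommand{\sE}{\mathsf E}

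\begin{document}

\begin{abstract}
We study the best constant in the approximate Shearer inequality for systems of $n$ spins with $q$ values, arbitrary self potentials, and an interaction matrix with spectrum in $[0,\beta]$. For $\beta\le1$, Caputo, Chen and Parisi bounded it by $\min\{(1-\beta)^{-1},en\}$. We show that on this whole range, and for every $q$, it equals the relaxation time of the Curie--Weiss model up to a factor $1+O(n^{-1/2})$. The same holds in the critical window $\beta=1+\theta/\sqrt n$, where the constant is asymptotic to $\sqrt n$ divided by the spectral gap of the potential $x^4/12-\theta x^2/2$. For fixed $\beta>1$ we determine the constant up to a factor $\beta+o(1)$, and up to a factor $1+o(1)$ when the blocks have size $o(n)$. Thus the Curie--Weiss model is asymptotically the worst case for approximate tensorization of entropy at every temperature. We also bound the mixing time of arbitrary block dynamics up to and including the critical window. For the critical Glauber dynamics this gives the optimal bound $O(n^{3/2})$.
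\end{abstract}

\title[Optimal entropy factorizations]{Optimal Factorizations of Relative Entropy\\ under a Spectral Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\mu$ be a spin system with pair interactions on $\Omega=[q]^n$, that is, a probability measure
\begin{equation}\label{eq:gibbs}
\mu(\sigma)\propto\exp\Big(\sum_{i,j=1}^n\Gamma(i,\sigma_i;j,\sigma_j)+\sum_{i=1}^n\psi_i(\sigma_i)\Big),
\end{equation}
where $\Gamma$ is a symmetric $qn\times qn$ matrix and the $\psi_i$ are self potentials. A block dynamics repeatedly picks a random set of sites and resamples it given the other spins. An approximate Shearer inequality \cite{CP} controls the entropy decay of all such chains through one constant. We ask how large this constant can be if we only know that the spectrum of $\Gamma$ lies in $[0,\beta]$.

For Ising spins and single site updates, bounds of order $(1-\beta)^{-1}$ for $\beta<1$ go back to \cite{BB,EKZ,AJKPV}; see also \cite{CE}. Caputo, Chen and Parisi \cite[Theorem 2.2]{CCP} treated every $q$ and every choice of blocks. With $\delta=1-\beta\in[0,1]$, their constant is
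\begin{equation}\label{eq:CCP}
1/\delta\quad\text{if }\delta\ge 1/n,\qquad\qquad ne^{1-\delta n}\quad\text{if }\delta<1/n .
\end{equation}
At $\beta=1$ this is of order $n$, and they lowered it to $O(\sqrt n)$ for the Curie--Weiss model. For general Ising interactions with $\beta=1$, Chen, Chen, Yin and Zhang \cite{CCYZ} proved $O(\sqrt n)$ spectral independence. Combined with the argument of \cite{CCP}, this gives the order $\sqrt n$ when $q=2$, without the leading constant. They also showed that the Glauber dynamics mixes in $O(n^{3/2}\log n)$ steps for $\beta\le1+O(n^{-1/2})$, to be compared with $\Theta(n^{3/2})$ for the Curie--Weiss model \cite{LLP,DLP}. The complexity of approximate counting near this window is studied in \cite{GSV}. Under different hypotheses, \cite{AKV} goes past $\beta=1$ using more information on the matrix, and \cite{GP} finds the sharp size-independent constant under a row sum condition.

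Our main result identifies the worst case. For every $q$ and all $\beta\le1+o(1)$, the best constant is asymptotically equal to the relaxation time of the Curie--Weiss model at inverse temperature $\beta$. This gives the optimal form of \eqref{eq:CCP}, leading constant included, and extends it through the critical window. For blocks of size $o(n)$, and in particular for the Glauber dynamics, we prove the same asymptotic equality at every temperature. We also remove the logarithm from the mixing time bound of \cite{CCYZ}, for all $q$ and uniformly in the self potentials. One case is not fully resolved: for fixed $\beta>1$ and blocks of size proportional to $n$, the constant is exponentially large and our two bounds on it differ by the factor $\beta$.

The proof in \cite{CCP} integrates a covariance bound along the stochastic localization process, taking the worst external field at each time. We instead reduce to interactions of rank one, as in \cite{EKZ,AJKPV}, and decouple the spins with one Gaussian field, as in \cite{BB}. The main observation is that the potential of this field always has the Curie--Weiss potential as a modulus of convexity, in the sense of Andrews and Clutterbuck \cite{AC}. A two-point maximum principle turns this into a log-Sobolev inequality for the field. For $\beta>1$ the usual way back from the field to the spins loses a factor $\beta$, and we recover this factor for small blocks by a Schur test.

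\section{Setting and main results}
\subsection{Spin system}
Encode $\sigma\in\Omega$ by the vector $\eta\in\{0,1\}^{qn}$ with entries $\eta^i_a=\mathbf 1_{\sigma_i=a}$. For $n\ge1$, $q\ge2$ and $\beta>0$, let $\cG=\cG(n,q,\beta)$ be the set of probability measures
\begin{equation}\label{eq:class}
\mu(\sigma)\propto\nu(\sigma)\,e^{\scalar{\eta}{\Gamma\eta}},\qquad \nu\text{ a product measure on }\Omega,\qquad 0\preceq\Gamma\preceq\beta\,\mathrm{Id}.
\end{equation}
When $\nu$ has full support this is \eqref{eq:gibbs}. Allowing zeros in $\nu$ only takes the closure, which by continuity changes none of the constants below.

The Curie--Weiss model is the measure on $\{-1,1\}^n$ proportional to $\exp(\frac{\beta}{2n}(\sum_i\sigma_i)^2)$. It belongs to $\cG$ for every $q$: take $\nu$ uniform on $\{1,2\}^n$ and $\Gamma=\frac12ww^T$, where $w^i=\sqrt{\beta/n}\,(1,-1,0,\dots,0)$.

\subsection{Entropy factorizations and block dynamics}
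For $f\ge0$ set $\Ent_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. For $A\subset[n]$, let $\mu_Af$, $\var_Af$ and $\Ent_Af$ be the mean, variance and entropy of $f$ given the spins outside $A$. Let $\alpha$ be a probability distribution on subsets of $[n]$ with $\gamma(\alpha):=\min_i\sum_{A\ni i}\alpha_A>0$, and put
\[
D_\mu(f)=\frac1{\gamma(\alpha)}\sum_A\alpha_A\,\mu(\Ent_Af).
\]
The Shearer inequality states that $\Ent_\nu f\le D_\nu(f)$ for every product measure $\nu$; see \cite{CP}.

\begin{definition}
Let $C_k=C_k(n,q,\beta)$ be the least $C$ such that $\Ent_\mu f\le C\,D_\mu(f)$ for all $\mu\in\cG$, all $f\ge0$, and all $\alpha$ supported on sets of size at most $k$. We write $C_*=C_n$.
\end{definition}

Thus $C_*$ is the best constant in the strong approximate Shearer inequality of \cite{CCP} under the spectral condition, and $C_1$ is the best approximate tensorization constant.

The block dynamics with weights $\alpha$ is the reversible chain $P_\alpha=\sum_A\alpha_A\mu_A$ on the support of $\mu$. We denote by $T_{\rm mix}(P_\alpha)$ its worst case mixing time, at total variation distance $1/4$. Convexity and the chain rule for entropy give
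\begin{equation}\label{eq:contr}
\Ent_\mu(P_\alpha f)\le\Ent_\mu f-\gamma(\alpha)D_\mu(f).
\end{equation}

\subsection{Main results}
Let $\tau_{n,\beta}$ be the least $\tau$ such that the Curie--Weiss model satisfies $\var_\mu f\le\tau\sum_i\mu(\var_if)$ for all $f$. This is the relaxation time of its Glauber dynamics when each site is updated at rate one. For a potential $W$ on $\bbR$, let $\gap(W)$ be the infimum of $\rho(g'^2)/\var_\rho g$, where $\rho$ is the probability measure proportional to $e^{-W}dy$. For real $N>0$ define
\[
U_{N,\beta}(y)=\frac{y^2}2-N\log\cosh\big(y\sqrt{\beta/N}\big),\qquad\Lambda_{N,\beta}=\gap(U_{N,\beta}).
\]
All estimates in this paper are uniform in $q$.

\begin{theorem}\label{th:main}
For all $n\ge1$, $q\ge2$ and $\beta>0$,
\begin{equation}\label{eq:main}
\tau_{n,\beta}\le C_1\le C_*\le1+\frac{\beta}{\Lambda_{n,\beta}}.
\end{equation}
Moreover, for every $B>0$ there is $K$ such that for all $\beta\le B$,
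\begin{equation}\label{eq:main2}
\tau_{n,\beta}\le C_*\le\Big(\max\{1,\beta\}+\frac K{\sqrt n}\Big)\tau_{n,\beta}.
\end{equation}
\end{theorem}

Since $U_{n,\beta}''\ge1-\beta$, we have $\Lambda_{n,\beta}\ge1-\beta$, so \eqref{eq:main} contains the bound $1/\delta$ in \eqref{eq:CCP}. To make the result explicit elsewhere, let $m=m(\beta)$ be the largest solution of $m=\tanh(\beta m)$, and set
\[
\Delta(\beta)=\max_{x\in\bbR}\Big(\log\cosh(\beta x)-\frac{\beta x^2}{2}\Big),\qquad
L_{n,\beta}=\frac{\pi\,e^{n\Delta(\beta)}}{\sqrt{(\beta-1)(1-\beta+\beta m^2)}}\quad(\beta>1).
\]

\begin{corollary}\label{cor:asym}
Let $\beta$ and $q$ depend on $n$.
\begin{enumerate}
\item[(i)] If $\beta\le1$, then $C_*$ is within absolute constant factors of $\min\{(1-\beta)^{-1},\sqrt n\}$.
\item[(ii)] If $\sqrt n(\beta-1)\to\theta\in\bbR$, then
\[
\lim_{n\to\infty}\frac{C_*}{\sqrt n}=\frac1{\gap\big(x^4/12-\theta x^2/2\big)}\in(0,\infty).
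\]
\item[(iii)] If $\beta$ is bounded and $\sqrt n(\beta-1)\to\infty$, then
$(1-o(1))L_{n,\beta}\le C_*\le(\beta+o(1))L_{n,\beta}$.
\end{enumerate}
\end{corollary}

For example, the mean field $q$-Potts model at $\beta=1$, with any self potentials, has Shearer constant $O(\sqrt n)$, where \eqref{eq:CCP} gives $en$. Also, $\Delta(\beta)\sim\frac34(\beta-1)^2$ as $\beta\downarrow1$, so $C_*$ is polynomial in $n$ exactly when $(\beta-1)_+=O(\sqrt{\log n/n})$.

The factor $\beta$ in (iii) disappears when the blocks are not macroscopic.

\begin{theorem}\label{th:small}
Fix $B>0$ and let $1\le k=o(n)$. Then, uniformly in $\beta\in(0,B]$,
\[
C_k=(1+o(1))\,\tau_{n,\beta}=\frac{1+o(1)}{\Lambda_{n,\beta}}.
\]
In particular, $C_k\sim L_{n,\beta}$ for each fixed $\beta>1$.
\end{theorem}

We do not know whether this remains true for $k=n$ and fixed $\beta>1$. The error terms, however, cannot be dropped altogether.

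\begin{remark}
The identity $C_1=\tau_{n,\beta}$ is false in general. Take $n=3$ and, on $\{-1,1\}^3$, the measure $\mu\propto\exp(\frac{\beta}{44}(2\sigma_1+3\sigma_2+3\sigma_3)^2)$, which lies in $\cG$. The function $f=\sigma_2+\sigma_3$ has $\var_\mu f\ge2$ and $\sum_i\mu(\var_if)=O(\mu(\sigma_2\neq\sigma_3))=O(e^{-15\beta/11})$. Hence $C_1\ge ce^{15\beta/11}$ by linearization. Comparison with the uniform measure gives $\tau_{3,\beta}\le e^{4\beta/3}$, which is smaller for large $\beta$.
\end{remark}

The usual passage from entropy factorization to mixing costs a factor $\log n$. This loss can be avoided near the critical point.

\begin{theorem}\label{th:mix}
For every $B>0$ there is $K$ such that the following holds. Let $\beta\le1+B/\sqrt n$ and $\bar\delta=\max\{1-\beta,n^{-1/2}\}$. Then, for all $\mu\in\cG$ and all $\alpha$,
\[
T_{\rm mix}(P_\alpha)\le\frac{K\log(2n\bar\delta^2)}{\gamma(\alpha)\,\bar\delta}.
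\]
In particular, $T_{\rm mix}(P_\alpha)=O(\sqrt n/\gamma(\alpha))$ at $\beta=1$.
\end{theorem}

For the Glauber dynamics $\gamma(\alpha)=1/n$, and throughout this range the bound has the order of the Curie--Weiss mixing time found in \cite{LLP,DLP}.

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:asym}}
By continuity we may assume $f>0$ in all entropy inequalities. Let $b(x,z)=x\log(x/z)-x+z$. Then
\begin{equation}\label{eq:var}
\mu(\Ent_Af)=\mu\big(b(f,\mu_Af)\big)=\min_z\mu\big(b(f,z)\big),
\end{equation}
where $z$ ranges over functions of the spins outside $A$ with values in $[\min f,\max f]$. It follows that $\mu(\Ent_Af)$ is nondecreasing in $A$, and that $\mu\mapsto D_\mu(f)$ is concave and continuous.

\subsection{Reduction to rank one}
The next lemma is a form of the needle decomposition of \cite{EKZ}, which was applied to entropy in \cite{AJKPV}. We prove it by compactness.

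\begin{lemma}\label{lem:rank}
Fix $\alpha$, $f>0$ and $C,E\ge0$. If $\Ent_\mu f\le CD_\mu(f)+E\mu(f)$ holds whenever $\Gamma$ in \eqref{eq:class} has rank at most one, then it holds for all $\mu\in\cG$.
\end{lemma}
\begin{proof}
Let $\Psi(\mu)=CD_\mu(f)+E\mu(f)-\Ent_\mu f$. This is a concave function of $\mu$ plus $\mu(f)\log\mu(f)$. Fix $\e>0$, and let $(\nu,\Gamma)$ minimize $\Psi(\mu)+\e\tr\Gamma$ over the compact set of pairs in \eqref{eq:class}.

Suppose that $\Gamma$ has rank at least two. Then its range contains a unit vector $w$ such that $X=\scalar w\eta$ satisfies $\cov_\mu(f,X)=0$. For small $t>0$ the matrix $\Gamma_t=\Gamma-\frac{t^2}2ww^T$ is positive semidefinite. Sample $\sigma\sim\mu$ and observe $Y=tX+Z$, where $Z$ is an independent standard Gaussian. The posterior $\mu^Y\propto\mu\,e^{tYX-t^2X^2/2}$ has the form \eqref{eq:class} with matrix $\Gamma_t$, and $\bbE\mu^Y=\mu$.

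The mean of $f$ under the tilt of $\mu$ by $e^{sX-s'X^2}$ has bounded first and second derivatives in $(s,s')\in\bbR^2$, and its $s$-derivative vanishes at the origin. Hence $\mu^Y(f)-\mu(f)=O(t^2(1+Y^2))$. This difference has mean zero, so concavity and a Taylor expansion of $x\log x$ give $\bbE\Psi(\mu^Y)\le\Psi(\mu)+O(t^4)$. Since $\tr\Gamma_t=\tr\Gamma-t^2/2$, this contradicts minimality for small $t$.

The minimizer therefore has rank at most one, and the minimum is nonnegative. Thus $\Psi\ge-\e\beta qn$ on $\cG$, and we let $\e\to0$.
\end{proof}

\subsection{The auxiliary field}\label{sec:field}
Suppose now that $\Gamma=\frac12ww^T$, with $|w|^2\le2\beta$. Then
\[
\mu\propto\nu\,e^{S^2/2},\qquad S=\sum_iX_i,\qquad X_i=w^i_{\sigma_i}.
\]
We have $(\max X_i-\min X_i)^2\le2|w^i|^2$. So we can choose $u_i\ge0$ such that $X_i$ takes values in an interval of length $2u_i$ and $\sum_iu_i^2=\beta$. We call
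\[
N_0=\beta^{-1}\Big(\sum_iu_i\Big)^2\in[1,n]
\]
the effective size of the system.

Let $\sigma\sim\mu$ and $Y=S+Z$, with $Z$ an independent standard Gaussian. Given $Y=y$, the law of $\sigma$ is the product measure $\nu_y\propto\nu\,e^{yS}$. The law $\rho$ of $Y$ has density proportional to $e^{-V}$, where
\[
V(y)=y^2/2-\log\nu(e^{yS}),\qquad V'(y)=y-\nu_y(S).
\]
Put $F(y)=\nu_y(f)$. The Shearer inequality for $\nu_y$ and the concavity of $D$ give
\begin{equation}\label{eq:cond}
\bbE\Ent_{\nu_Y}f\le\bbE D_{\nu_Y}(f)\le D_\mu(f).
\end{equation}
By the chain rule,
\begin{equation}\label{eq:split}
\Ent_\mu f=\bbE\Ent_{\nu_Y}f+\Ent_\rho F\le D_\mu(f)+\Ent_\rho F.
\end{equation}
Hoeffding's lemma gives $\nu_y(e^{t(S-\nu_y(S))})\le e^{\beta t^2/2}$. As $F'=\cov_{\nu_y}(f,S)$, the entropy inequality yields $tF'\le\Ent_{\nu_y}f+\beta t^2F/2$. Taking $t=F'/(\beta F)$ and using \eqref{eq:cond}, we get
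\begin{equation}\label{eq:fisher}
\rho(F'^2/F)\le2\beta D_\mu(f).
\end{equation}
So far we have followed the scheme of \cite{BB}. The next lemma replaces the uniform convexity of $V$ used there, which fails in general for $\beta\ge1$.

\begin{lemma}\label{lem:modulus}
For every real $N\ge N_0$ and all $x<y$,
\begin{equation}\label{eq:modulus}
V'(y)-V'(x)\ge2\,U_{N,\beta}'\Big(\frac{y-x}2\Big).
\end{equation}
\end{lemma}
\begin{proof}
Put $r=(y-x)/2$. Let $c_i$ be the midpoint of the interval containing $X_i$, and let $m_i(y)=\nu_y(X_i)-c_i$. Then $m_i'=\var_{\nu_y}X_i\le u_i^2-m_i^2$. So either $m_i$ is constant or $\artanh(m_i/u_i)$ is $u_i$-Lipschitz. Since $\tanh(s+t)-\tanh(s-t)\le2\tanh t$ for $t\ge0$, in both cases
\[
m_i(y)-m_i(x)\le2u_i\tanh(u_ir).
\]
Let $\ell=\sum_iu_i=\sqrt{\beta N_0}$. By concavity of $\tanh$ on $[0,\infty)$,
\[
\sum_iu_i\tanh(u_ir)\le\ell\tanh(\beta r/\ell).
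\]
The right side increases with $\ell$, and at $\ell=\sqrt{\beta N}$ it equals $r-U_{N,\beta}'(r)$.
\end{proof}

\subsection{A log-Sobolev inequality for the field}
It is classical that conditions such as \eqref{eq:modulus} compare spectral gaps, by reflection coupling \cite{CW} or by a two-point maximum principle \cite{AC}. Moduli of hyperbolic tangent type were used for log-Sobolev inequalities in \cite{Con}. The tool we need is the comparison for entropy with the same constant. To obtain it we apply the argument of \cite{AC} to the extremal functions of Rothaus \cite{Rot}. The idea of testing the Euler--Lagrange equation of an entropy inequality against a Lipschitz bound appears in \cite{CMS}.

Write $U=U_{N,\beta}$ and $\Lambda=\Lambda_{N,\beta}$. The operator $-\partial^2+U'\partial$ is unitarily equivalent to $-\partial^2+U'^2/4-U''/2$, whose potential is even and tends to infinity. By Sturm--Liouville theory, $\Lambda>0$ is an eigenvalue, with an odd eigenfunction $\varphi$ that is positive on $(0,\infty)$. Thus
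\begin{equation}\label{eq:eig}
\varphi''-U'\varphi'=-\Lambda\varphi,\qquad\varphi'(r)=\Lambda e^{U(r)}\int_r^\infty\varphi\,e^{-U}>0\quad(r\ge0).
\end{equation}

\begin{lemma}\label{lem:lsi}
If $N\ge N_0$, then $\Lambda_{N,\beta}\Ent_\rho(G^2)\le2\rho(G'^2)$ for every bounded $G\in C^1(\bbR)$.
\end{lemma}
\begin{proof}
It suffices to prove the inequality with any $\lambda\in(0,\Lambda)$ in place of $\Lambda$, and with $\rho$ conditioned on an arbitrary compact interval $I$. Minimize
\[
2\rho(g'^2)-\lambda\rho(g^2\log g^2)\quad\text{over }g\in H^1(I)\text{ with }\rho(g^2)=1.
\]
We have $\rho(g^2\log g^2)\le\log\|g\|_\infty^2$, and $H^1(I)$ embeds compactly in $C(I)$. So a minimizer exists, and we may take it nonnegative. It is $C^2$, has $g'=0$ on $\partial I$, and solves $g''-V'g'=-\lambda g\log g+cg$ for some constant $c$. The function $E=g^2+g'^2$ therefore satisfies $|E'|\le KE(1+|\log E|)$ for some $K$. A zero of $g$ would be a zero of $E$, forcing $g\equiv0$ by Osgood's lemma. Hence $g>0$, and $h=\log g$ satisfies
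\begin{equation}\label{eq:EL}
h''+h'^2-V'h'=-\lambda h+c,\qquad h'=0\text{ on }\partial I.
\end{equation}
We show that $h$ is constant, so that the minimum is zero.

Otherwise, writing $r=(y-x)/2$, the number $M=\sup_{x<y}|h(y)-h(x)|/(2\varphi(r))$ is positive and finite. Choose $M'$ with $\lambda M/\Lambda<M'<M$. For some sign $s\in\{-1,1\}$, the function
\[
s\,(h(y)-h(x))-2M'\varphi(r),\qquad x\le y,
\]
has a positive maximum, attained at a pair $x<y$. Both points are interior: since $h'=0$ on $\partial I$ and $\varphi'>0$, moving a boundary point inwards would increase the function. The first order conditions, and the second order condition in the direction $(-1,1)$, read
\[
sh'(x)=sh'(y)=M'\varphi'(r),\qquad s\,(h''(y)-h''(x))\le2M'\varphi''(r).
\]
Subtract \eqref{eq:EL} at $x$ from \eqref{eq:EL} at $y$. The terms $h'^2$ cancel, and \eqref{eq:modulus}, \eqref{eq:eig} give
\[
-\lambda s\,(h(y)-h(x))\le2M'\big(\varphi''(r)-U'(r)\varphi'(r)\big)=-2M'\Lambda\varphi(r).
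\]
Therefore $M'\Lambda\le\lambda M$, a contradiction.
\end{proof}

Applying the lemma to $G=\sqrt F$, and using \eqref{eq:split} and \eqref{eq:fisher}, we find that a rank one system satisfies
\begin{equation}\label{eq:rankone}
\Ent_\mu f\le\Big(1+\frac\beta{\Lambda_{N,\beta}}\Big)D_\mu(f)\qquad\text{for every }N\ge N_0 .
\end{equation}

\subsection{The Curie--Weiss relaxation time}
\begin{lemma}\label{lem:CW}
One has $\Lambda_{n,\beta}\le(1-\beta)_++\beta/\sqrt n$. Moreover, for every $B$ there is $K$ such that $1/\Lambda_{n,\beta}\le(1+K/\sqrt n)\,\tau_{n,\beta}$ for all $\beta\le B$.
\end{lemma}
\begin{proof}
Apply the construction of Section \ref{sec:field} to the Curie--Weiss model. Here $X_i=u\sigma_i$ with $u=\sqrt{\beta/n}$, and $V=U=U_{n,\beta}$. Write $\Lambda=\Lambda_{n,\beta}$ and $v=\bbE Y^2$, so that $\Lambda\le1/v$. Integration by parts and Cauchy--Schwarz give $1=\bbE[YU'(Y)]^2\le v\,\bbE U''(Y)$. Since $U''(y)=1-\beta+\beta\tanh^2(uy)$, we get $1/v\le1-\beta+\beta^2v/n$. If $1/v\ge\beta/\sqrt n$, the last term is at most $\beta/\sqrt n$. The first claim follows. Also $v=1+\mu(S^2)\ge1+\nu(S^2)=1+\beta$, because $\mu$ is the tilt of $\nu$ by an increasing function of $S^2$.

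For the second claim, normalize $\rho(\varphi^2)=1$, so that $\rho(\varphi'^2)=\Lambda$. Let $\hat\varphi(s)=\bbE\varphi(s+Z)$, and take the test function $f=\hat\varphi(S)=\bbE[\varphi(Y)\mid\sigma]$. It has mean zero. The Gaussian Poincar\'e inequality, applied given $\sigma$, shows that
\begin{equation}\label{eq:f2}
\mu(f^2)\ge1-\Lambda\ge\beta/(1+\beta).
\end{equation}
Put $R=S-X_1$ and $d=(\hat\varphi(R+u)-\hat\varphi(R-u))/(2u)$, so that $f-X_1d$ is a function of $R$. By symmetry between the sites, and with $F(y)=\nu_y(f)$,
\begin{align}
\textstyle\sum_i\mu(\var_if)&=\beta\,\bbE[\sech^2(uR)\,d^2],\label{eq:dir1}\\
\Lambda\mu(f^2)=\Lambda\rho(\varphi F)=\rho(\varphi'F')&=\beta\,\bbE[\sech^2(uY)\,d\,\varphi'(Y)].\label{eq:dir2}
\end{align}
The quantity $d$ is an average of
\[
\hat\varphi'(S+t)=\bbE[\varphi'(Y)e^{tZ-t^2/2}\mid\sigma]
\]
over values $|t|\le2u$. Cauchy--Schwarz thus gives
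\[
\big\|d-\bbE[\varphi'(Y)\mid\sigma]\big\|_2\le\sqrt{(e^{4u^2}-1)\Lambda}=O(u\sqrt\Lambda),\qquad\|d\|_2=O(\sqrt\Lambda),
\]
with constants depending on $B$. Furthermore $|\sech^2(uY)-\sech^2(uR)|\le u(u+|Z|)$, and $Z$ is independent of $d$. It follows that both \eqref{eq:dir1} and \eqref{eq:dir2} equal $\beta\,\bbE[\sech^2(uR)\,d\,\varphi'(Y)]+O(\beta u\Lambda)$. Dividing by $\mu(f^2)$ and using \eqref{eq:f2}, we obtain $1/\tau_{n,\beta}\le(1+O(u))\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bound in \eqref{eq:main} follows from \eqref{eq:rankone} with $N=n$ and Lemma \ref{lem:rank}. For the lower bound, take the Curie--Weiss model with $\alpha$ uniform on singletons, and expand the entropy inequality at $f=1+\e g$ to second order in $\e$. Finally, write $1+\beta/\Lambda_{n,\beta}=(\Lambda_{n,\beta}+\beta)/\Lambda_{n,\beta}$. The two bounds of Lemma \ref{lem:CW} then give \eqref{eq:main2}.
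\end{proof}

\subsection{Proof of Corollary \ref{cor:asym}}
By \eqref{eq:main} and Lemma \ref{lem:CW}, for bounded $\beta$ we have
\begin{equation}\label{eq:sandwich}
(1+K/\sqrt n)^{-1}\le\Lambda_{n,\beta}\,\tau_{n,\beta}\le\Lambda_{n,\beta}\,C_1\le\Lambda_{n,\beta}\,C_*\le\max\{1,\beta\}+\beta/\sqrt n.
\end{equation}
It remains to estimate $\Lambda_{n,\beta}$. We write $U=U_{n,\beta}$.

\emph{Part (ii).} Set $W_n(x)=U(n^{1/4}x)$, so that $\gap(W_n)=\sqrt n\,\Lambda_{n,\beta}$. With $\theta_n=\sqrt n(\beta-1)$ and $a_n(x)=\beta\sqrt n\tanh^2(\sqrt\beta\,n^{-1/4}x)$, we have $W_n''=a_n-\theta_n$. Thus $W_n\to x^4/12-\theta x^2/2$ locally in $C^2$. Concavity of $\tanh$ gives $W_n'(x)\ge x(a_n(x)/3-\theta_n)$ for $x\ge0$, and $a_n(x)\ge c\min\{x^2,\sqrt n\}$. Hence there are $x_0,n_0,c'>0$ such that
\[
W_n'^2/4-W_n''/2\ge c'x^2\qquad\text{for }|x|\ge x_0,\ n\ge n_0.
\]
These Schr\"odinger potentials converge locally uniformly and are uniformly confining. By the min-max principle their eigenvalues converge. The limit operator has discrete spectrum and a simple ground state, so its gap is positive.

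\emph{Part (i).} The lower bound follows from \eqref{eq:sandwich} and the first bound in Lemma \ref{lem:CW}. We have already seen that $C_*\le(1-\beta)^{-1}$. Since $C_*$ is nondecreasing in $\beta$, part (ii) gives $C_*=O(\sqrt n)$.

\emph{Part (iii).} We check the Eyring--Kramers formula
\begin{equation}\label{eq:EK}
1/\Lambda_{n,\beta}\sim L_{n,\beta},
\end{equation}
in which $n$ need not be an integer. On $[0,\infty)$ the potential $U$ has its minimum $-n\Delta(\beta)$ at $y_*=m\sqrt{\beta n}$. On $[y_*,\infty)$ it satisfies $U''\ge U''(y_*)=1-\beta+\beta m^2=:c_*$, and $c_*$ is of order $\beta-1$. The function $U(y_*x)/(n\Delta(\beta))$ does not depend on $n$, and it converges smoothly on compact sets to $x^4-2x^2$ as $\beta\downarrow1$. So Laplace's method applies uniformly, with large parameter $n\Delta(\beta)$, and gives
\[
\int_0^{y_*/2}e^U\sim\int_0^{y_*}e^U\sim\sqrt{\frac\pi{2(\beta-1)}},\qquad
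\int_{y_*/2}^\infty e^{-U}\sim\int_0^\infty e^{-U}\sim\sqrt{\frac{2\pi}{c_*}}\,e^{n\Delta(\beta)}.
\]
The product of these two quantities is $L_{n,\beta}$.

Since $\varphi$ is odd, $1/\Lambda_{n,\beta}$ is the supremum of $\|g\|^2/\|g'\|^2$ over $g$ with $g(0)=0$, the norms being those of $L^2([0,\infty),e^{-U}dy)$. The choice $g(y)=\int_0^{\min\{y,y_*/2\}}e^U$ gives the lower bound in \eqref{eq:EK}. For the upper bound, let $\|g'\|=1$ and $g_1(y)=g(\min\{y,y_*\})$. By Cauchy--Schwarz, $g_1^2\le\int_0^{y_*}e^U$, so $\|g_1\|^2\le(1+o(1))L_{n,\beta}$. Now restrict $U$ and $g-g_1$ to $[y_*,\infty)$, and reflect them about $y_*$, the first evenly and the second oddly. The Poincar\'e inequality for uniformly convex potentials gives $\|g-g_1\|^2\le1/c_*=o(L_{n,\beta})$. This proves \eqref{eq:EK}, and (iii) follows from \eqref{eq:sandwich}.\qed

\section{Proof of Theorem \ref{th:small} and Theorem \ref{th:mix}}
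In this section $K$ and $c$ denote positive constants that depend only on $B$ and may change from line to line. For Theorem \ref{th:small} we need a version of \eqref{eq:fisher} without the factor $\beta$. We obtain it by averaging a square root of $f$ in place of $f$.

\subsection{A Schur test}\label{sec:schur}
Take a rank one system as in Section \ref{sec:field}, with $\beta\le B$. Assume that, for some $\e\in(0,1)$,
\begin{equation}\label{eq:smallblocks}
\beta_A:=\sum_{i\in A}u_i^2\le\e^2\qquad\text{whenever }\alpha_A>0.
\end{equation}
Delete each site $i$ from the chosen block with probability $1-\gamma(\alpha)/\sum_{A\ni i}\alpha_A$. This preserves $\gamma(\alpha)$ and \eqref{eq:smallblocks}, and does not increase $D_\mu(f)$. So we may assume that the weights $a_A=\alpha_A/\gamma(\alpha)$ satisfy $\sum_{A\ni i}a_A=1$ for every $i$. Set $\xi_A(y)=\sum_{i\in A}(X_i-\nu_y(X_i))$. Since $\sum_Aa_A\beta_A=\beta$, Hoeffding's lemma gives
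\begin{equation}\label{eq:moments}
\sum_Aa_A\xi_A(y)=S-\nu_y(S),\qquad\sum_Aa_A\,\nu_y\big(|\xi_A(y)|^j\big)\le K\e^{j-2}\quad(j=2,3,4).
\end{equation}

\begin{lemma}\label{lem:schur}
Let $\psi:\bbR\to[0,\infty)$ be bounded and measurable, and put $h_A=\bbE\big[\psi(Y)|\xi_A(Y)|\,\big|\,\sigma\big]$. Then
\[
\sum_Aa_A\,\mu(h_A^2)\le(1+K\sqrt\e)\,\rho(\psi^2).
\]
\end{lemma}
\begin{proof}
For nonnegative kernels $\sJ_1,\sJ_2$ on $\bbR$ define
\[
[\sJ_1,\sJ_2]=\iint\psi(y)\psi(z)\sqrt{\rho(y)\sJ_1(y,z)\,\rho(z)\sJ_2(z,y)}\,dy\,dz,
\]
where $\rho(\cdot)$ is the density of $Y$. Let $\chi$ be a positive function. Cauchy--Schwarz with the weights $\chi(z)/\chi(y)$ and $\chi(y)/\chi(z)$ gives
\begin{equation}\label{eq:schur}
[\sJ_1,\sJ_2]\le\rho(\psi^2)\,\big(\sup(\sJ_1\chi/\chi)\,\sup(\sJ_2\chi/\chi)\big)^{1/2}.
\end{equation}
This is the usual bound for a geometric symmetrization; compare \cite{Sch}.

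Let $p$ be the standard Gaussian density. With $\xi_A=\xi_A(y)$, define
\begin{align*}
\sJ(y,z)&=\sum_Aa_A\,\nu_y\big(\xi_A^2\,p(z-S)\big),\\
\sW(y,z)&=\sum_Aa_A\,\nu_y\Big(\xi_A^2\int_0^1p(z-S+t\xi_A)\,dt\Big),\\
\sE(y,z)&=\sum_Aa_A\,\nu_y\Big(\big(|z-S|\,|\xi_A|^3+\xi_A^4\big)\,p(z-S)\Big).
\end{align*}
We have $\mu(\sigma)p(y-S)=\rho(y)\nu_y(\sigma)$. Cauchy--Schwarz in the pair $(A,\sigma)$ therefore gives
\[
\sum_Aa_A\mu(h_A^2)=\iint\psi(y)\psi(z)\sum_Aa_A\,\mu\big(|\xi_A(y)\xi_A(z)|\,p(y-S)p(z-S)\big)\,dy\,dz\le[\sJ,\sJ].
\]
For $t\in[0,1]$ one has $p(x+t\xi)\ge p(x)(1-|x\xi|-\xi^2)$. Thus $\sJ\le\sW+\sE$, and
\[
[\sJ,\sJ]\le[\sW,\sW]+2[\sW,\sE]+[\sE,\sE].
\]
By \eqref{eq:moments}, $\sW1\le K$ and $\sE1\le K\e$. So \eqref{eq:schur} with $\chi=1$ bounds the last two terms by $K\sqrt\e\,\rho(\psi^2)$.

It remains to show that $[\sW,\sW]\le\rho(\psi^2)$. The point is that $\sW$ describes the action of a Markov operator on derivatives. For $H\in C^1$ with bounded derivative, let $\hat H(s)=\bbE H(s+Z)$ and $\mathsf MH(y)=\nu_y(\hat H(S))$. Under $\nu_y$, the variable $\xi_A$ is centered and independent of $S-\xi_A$. Hence
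\[
(\mathsf MH)'(y)=\cov_{\nu_y}(\hat H(S),S)=\sum_Aa_A\,\nu_y\Big(\xi_A\big(\hat H(S)-\hat H(S-\xi_A)\big)\Big)=(\sW H')(y).
\]
Take $H(y)=y$. For $j\ge1$ we have $|\mathsf M^jH|\le\|S\|_\infty$, and so $\sW^j1=(\mathsf M^jH)'\le\|S\|_\infty^2$ by the covariance formula. For $r>1$ the series $\chi=\sum_{j\ge0}r^{-j}\sW^j1$ therefore converges, and it satisfies $\chi\ge1$ and $\sW\chi\le r\chi$. Apply \eqref{eq:schur} and let $r\downarrow1$.
\end{proof}

\subsection{Entropy factorization for small blocks}
\begin{lemma}\label{lem:small}
There is a function $\omega$, depending only on $B$, with $\omega(\e)\to0$ as $\e\to0$, such that every rank one system with $\beta\le B$ and \eqref{eq:smallblocks} satisfies
\[
\Ent_\mu f\le\Big(\frac{1+\omega(\e)}{\Lambda_{n,\beta}}+Kn\Big)D_\mu(f).
\]
\end{lemma}
\begin{proof}
We keep the normalization of Section \ref{sec:schur}. Write $D=D_\mu(f)$, and let $\|\cdot\|$ be the norm of $L^2(\rho)$. Put $\zeta=\e^{1/10}$ and
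\[
g_y=\sqrt{f+\zeta F(y)},\qquad G(y)=\nu_y(g_y),\qquad\psi(y)=|\cov_{\nu_y}(g_y,S)|.
\]
Then $\psi^2\le2\beta F$ and $|G'|\le\psi+\frac12\sqrt\zeta\,|F'|/\sqrt F$. By \eqref{eq:fisher},
\begin{equation}\label{eq:Gprime}
\|G'\|\le\|\psi\|+\sqrt{\zeta\beta D/2}.
\end{equation}

We first bound $\|\psi\|$. Let $f_A=\mu_Af$ and $b_A=b(f,f_A)$, so that $\sum_Aa_A\mu(b_A)=D$ by \eqref{eq:var}. Under $\nu_y$, the function $f_A$ is independent of $\xi_A(y)$. Hence \eqref{eq:moments} gives
\begin{equation}\label{eq:psi}
\|\psi\|^2\le\sum_Aa_A\,\bbE\big[\psi(Y)\,|\xi_A(Y)|\,d_A\big],\qquad d_A=\Big|\sqrt{f+\zeta F(Y)}-\sqrt{f_A+\zeta F(Y)}\Big|.
\end{equation}
Note that $d_A\le|\sqrt f-\sqrt{f_A}|$. We use the elementary bounds
\begin{equation}\label{eq:elem}
b(t^2,1)\ge(t-1)^2,\qquad b(t^2,1)\ge2\min\{1,t\}\,(t-1)^2\qquad(t>0).
\end{equation}
The first follows from $t\log t\ge t-1$. The second follows from $b(t^2,1)=\int_1^t4s\log s\,ds$ and $s|\log s|\ge\min\{1,s\}|s-1|$. We cover the expectation in \eqref{eq:psi} by three events.

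\smallskip
(a) On $\{f\ge(1-\zeta)f_A\}$ we have $d_A^2\le b_A/(2(1-\zeta))$, and this bound depends only on $\sigma$. Conditioning on $\sigma$, and using Cauchy--Schwarz and Lemma \ref{lem:schur}, the contribution is at most
\[
\Big(\frac{1+K\sqrt\e}{1-\zeta}\Big)^{1/2}\sqrt{D/2}\,\|\psi\|.
\]

(b) On $\{|\xi_A(Y)|>\sqrt\e\}$ we have $|\xi_A(Y)|\,d_A\le\e^{-1/2}\xi_A(Y)^2\sqrt{b_A}$. By Cauchy--Schwarz and \eqref{eq:moments} with $j=4$, the contribution is at most $K\sqrt{\e D}\,\|\psi\|$.

(c) On $\{f<(1-\zeta)f_A,\ |\xi_A(Y)|\le\sqrt\e\}$ we have $b_A\ge\zeta^2f_A/4$. Therefore
\[
d_A\le\frac{f_A}{2\sqrt{\zeta F(Y)}}\le\frac{2\zeta^{-5/2}\,b_A}{\sqrt{F(Y)}}.
\]
Since $\psi^2\le2\beta F$, the contribution is at most $K\sqrt\e\,\zeta^{-5/2}D=K\e^{1/4}D$.

\smallskip
Altogether, $\|\psi\|^2\le(1+o(1))\sqrt{D/2}\,\|\psi\|+o(1)D$ as $\e\to0$, with errors depending only on $B$ and $\e$. By \eqref{eq:Gprime} this gives $2\|G'\|^2\le(1+\omega(\e))D$, and Lemma \ref{lem:lsi} yields
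\begin{equation}\label{eq:G2}
\Ent_\rho(G^2)\le(1+\omega(\e))\,D/\Lambda_{n,\beta}.
\end{equation}

We now pass from $G^2$ to $F$. Let $Q(y)=\var_{\nu_y}g_y$, so that $(1+\zeta)F=G^2+Q$. Entropy is homogeneous and subadditive, so
\begin{equation}\label{eq:FGQ}
\Ent_\rho F\le\Ent_\rho(G^2)+\Ent_\rho Q.
\end{equation}
By \eqref{eq:elem}, $Q\le\var_{\nu_y}\sqrt f\le\Ent_{\nu_y}f$, so $\rho(Q)\le D$ by \eqref{eq:cond}. The oscillation of $S$ is at most $L=2\sqrt{\beta n}$. Hence the logarithmic derivatives in $y$ of $\nu_y(\sigma)$, $F(y)$ and $g_y(\sigma)^2$ are bounded by $L$ in absolute value. The formula
\[
Q(y)=\frac12\sum_{\sigma,\sigma'}\nu_y(\sigma)\nu_y(\sigma')\frac{(f(\sigma)-f(\sigma'))^2}{(g_y(\sigma)+g_y(\sigma'))^2}
\]
then shows that either $Q\equiv0$ or $\log Q$ is $3L$-Lipschitz. In the second case let $Y'$ be an independent copy of $Y$. Two applications of Jensen's inequality give
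\[
\frac{\Ent_\rho Q}{\rho(Q)}\le\log\frac{\rho(Q^2)}{\rho(Q)^2}\le\log\bbE\frac{Q(Y)^2}{Q(Y')^2}\le\log\bbE e^{6L|Y-Y'|}\le1+42L^2.
\]
The last step uses that $|Y-Y'|$ is at most $L$ plus the modulus of a centered Gaussian of variance $2$. Thus $\Ent_\rho Q\le KnD$. The lemma follows from \eqref{eq:split}, \eqref{eq:G2} and \eqref{eq:FGQ}.
\end{proof}

\subsection{Proof of Theorem \ref{th:small}}
By \eqref{eq:sandwich}, it suffices to show that $\limsup\Lambda_{n,\beta}C_k\le1$ along any sequence with $n\to\infty$ on which $\beta$ converges. If the limit of $\beta$ is at most $1$, this is already contained in \eqref{eq:sandwich}. Assume that the limit exceeds $1$. Fix a small $s>0$, and consider a rank one system with effective size $N_0$.

If $N_0\le(1-s)n$, then \eqref{eq:rankone} gives the constant $1+\beta/\Lambda_{(1-s)n,\beta}$. By \eqref{eq:EK} this is $o(1/\Lambda_{n,\beta})$.

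If $N_0>(1-s)n$, then
\[
\sum_i\big(u_i-\sqrt{\beta/n}\big)^2=2\beta\big(1-\sqrt{N_0/n}\big)\le2\beta s.
\]
For $|A|\le k$, the triangle inequality gives $\sqrt{\beta_A}\le\sqrt{\beta k/n}+\sqrt{2\beta s}$. So for large $n$, condition \eqref{eq:smallblocks} holds with $\e=2\sqrt{Bs}$, and Lemma \ref{lem:small} applies. Moreover $n=o(1/\Lambda_{n,\beta})$ by \eqref{eq:EK}.

Both estimates are uniform over rank one systems and over $\alpha$. By Lemma \ref{lem:rank}, $\limsup\Lambda_{n,\beta}C_k\le1+\omega(2\sqrt{Bs})$. Letting $s\to0$ completes the proof.\qed

\subsection{Proof of Theorem \ref{th:mix}}
The next lemma shows that large entropies decay faster than the rate $1/C_*$ suggests.

\begin{lemma}\label{lem:defect}
For all $\mu\in\cG$, $\kappa\in(0,1)$ and $f\ge0$,
\[
\Ent_\mu f\le\Big(1+\frac\beta\kappa\Big)D_\mu(f)+E\,\mu(f),\qquad E:=3n\Big(\frac\beta{1-\kappa}-1\Big)_+^2.
\]
\end{lemma}
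\begin{proof}
By Lemma \ref{lem:rank} we may assume that the system has rank one, and by homogeneity that $\mu(f)=1$. We have $\Delta(s)=0$ for $s\le1$. For $s>1$ we have $\Delta'(s)=m(s)^2/2\le\frac32(s-1)$, because $sm=\artanh m\ge m+m^3/3$. So $\Delta(s)\le\frac34(s-1)_+^2$. With $U=U_{n,\beta}$, a change of scale gives
\[
U(r)-\kappa r^2/2\ge-n\Delta\big(\beta/(1-\kappa)\big)\ge-E/4.
\]
Integrating \eqref{eq:modulus}, we obtain for all $y,t\in\bbR$
\[
V(y+t)-V(y)-tV'(y)\ge4U(t/2)\ge\kappa t^2/2-E.
\]
We now use the transport argument of \cite{Cor}. Let $y\mapsto y+t(y)$ be the increasing map that sends $F\rho$ to $\rho$. Then
\[
\log F=V(y)-V(y+t)+\log(1+t')\le t'-tV'-\kappa t^2/2+E.
\]
Integrate against $F\rho$, and integrate by parts. The function $tFe^{-V}$ is integrable, so the boundary terms vanish along a suitable sequence. We get
\[
\Ent_\rho F\le\rho\big(-tF'-\kappa t^2F/2\big)+E\le\frac1{2\kappa}\rho(F'^2/F)+E.
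\]
The claim follows from \eqref{eq:split} and \eqref{eq:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mix}]
Let $\mu(f)=1$ and $H=\Ent_\mu f$. We claim that
\begin{equation}\label{eq:profile}
D_\mu(f)\ge c\,\bar\delta H,\qquad D_\mu(f)\ge cH\min\{1,\sqrt{H/n}\}.
\end{equation}
The first bound follows from Corollary \ref{cor:asym} and the monotonicity of $C_*$ in $\beta$. It implies the second when $H\le96B^2$. When $H>96B^2$, apply Lemma \ref{lem:defect} with $\kappa=\min\{1/2,\sqrt{H/(96n)}\}$. Then $E\le24B^2+24n\kappa^2\le H/2$, which gives the second bound.

Next we remove the dependence on the starting point. Write $\gamma=\gamma(\alpha)$ and $t_0=\lceil\gamma^{-1}\log(8n)\rceil$. With probability at least $7/8$, the first $t_0$ blocks cover $[n]$. Condition on such a sequence of blocks, and partition the sites according to the time of their last update. There are at most $n$ classes. Since $0\le\scalar\eta{\Gamma\eta}\le\beta n$, each update has a conditional law bounded by $e^{\beta n}$ times the corresponding marginal of $\nu$. Conditioning successively at the last update times, we see that the state at time $t_0$ equals $\sigma$ with probability at most
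\[
e^{\beta n^2}\nu(\sigma)\le e^{\beta n(n+1)}\mu(\sigma).
\]
Its relative entropy $H$ with respect to $\mu$ is thus at most $Kn^2$.

From then on we apply \eqref{eq:contr} and \eqref{eq:profile}, in three stages. While $H\ge n$, each step multiplies $H$ by at most $1-c\gamma$, so $H\le n$ after $K\gamma^{-1}\log(2n)$ steps. After that, each step increases $H^{-1/2}$ by at least $c\gamma/\sqrt n$, so $H\le n\bar\delta^2$ after $K/(\gamma\bar\delta)$ more steps. Finally, the first bound in \eqref{eq:profile} gives $H\le1/32$ after another $K\log(2n\bar\delta^2)/(\gamma\bar\delta)$ steps.

By Pinsker's inequality the conditional law is now within distance $1/8$ of $\mu$, so the unconditional law is within distance $1/4$. Since $\log(2n)\le K\log(2n\bar\delta^2)/\bar\delta$, the total number of steps is as claimed.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. In \emph{STOC}, 2022.
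\bibitem{AKV} N.~Anari, F.~Koehler, and T.-D. Vuong. Trickle-down in localization schemes and applications. arXiv:2407.16104.
\bibitem{AC} B.~Andrews and J.~Clutterbuck. Proof of the fundamental gap conjecture. \emph{J. Amer. Math. Soc.}, 24, 2011.
\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 276, 2019.
\bibitem{CCP} P.~Caputo, Z.~Chen, and D.~Parisi. Factorizations of relative entropy using stochastic localization. arXiv preprint, March 2025.
\bibitem{CMS} P.~Caputo, F.~M\"unch, and J.~Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. \emph{Trans. Amer. Math. Soc.}, 378, 2025.
\bibitem{CP} P.~Caputo and D.~Parisi. Block factorization of the relative entropy via spatial mixing. \emph{Comm. Math. Phys.}, 388, 2021.
\bibitem{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.}, 349, 1997.
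\bibitem{CCYZ} X.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing at the uniqueness threshold. In \emph{STOC}, 2025. Revised version: arXiv:2411.03413.
\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.
\bibitem{Con} G.~Conforti. Weak semiconvexity estimates for Schr\"odinger potentials and logarithmic Sobolev inequality for Schr\"odinger bridges. \emph{Probab. Theory Related Fields}, 189, 2024.
\bibitem{Cor} D.~Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.}, 161, 2002.
\bibitem{DLP} J.~Ding, E.~Lubetzky, and Y.~Peres. The mixing time evolution of Glauber dynamics for the mean-field Ising model. \emph{Comm. Math. Phys.}, 289, 2009.
\bibitem{EKZ} R.~Eldan, F.~Koehler, and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 182, 2022.
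\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. Critical window for approximate counting in dense Ising models. arXiv:2603.21406.
\bibitem{GP} H.~Guo and C.~Pan. Degree-free block factorization of entropy from spectral independence. arXiv:2612.46366.
\bibitem{LLP} D.~A. Levin, M.~J. Luczak, and Y.~Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields}, 146, 2010.
\bibitem{Rot} O.~S. Rothaus. Logarithmic Sobolev inequalities and the spectrum of Sturm--Liouville operators. \emph{J. Funct. Anal.}, 39, 1980.
\bibitem{Sch} A.~J. Schwenk. Tight bounds on the spectral radius of asymmetric nonnegative matrices. \emph{Linear Algebra Appl.}, 75, 1986.
\end{thebibliography}

\end{document}
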